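\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{\mathbf{L}_+}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Scattering of Non-radial Solutions to the 3D Defocusing Wave Equation with Slowly Decaying Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^3$, $3<p<5$, for large data without symmetry. We prove scattering in the energy space whenever
\[
 \int_{\Rm^3}(1+|x|^\kappa)\left(|\nabla u_0|^2+|u_1|^2+|u_0|^{p+1}\right)dx<+\infty
\]
for some $\kappa>\kappa_*(p)$. The exponent $\kappa_*(p)$ is explicit and smaller than Shen's exponent $\frac{5-p}{2}$ for every $p$. For $3<p<13/3$ it is also smaller than the scale invariant exponent $\frac{5-p}{p-1}$, so the data may have infinite critical Sobolev norm. The proof combines a decomposition of the solution near the light cone with an a priori space-time bound in terms of the Lorentz invariant $E^2-|P|^2$, where $E$ is the energy and $P$ the momentum.
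\end{abstract}

\section{Introduction}

\subsection{Background}

Let $3<p<5$. This paper concerns real-valued solutions of
\[
 \left\{\begin{array}{ll}\partial_t^2u-\Delta u=-|u|^{p-1}u,&(x,t)\in\Rm^3\times\Rm;\\
 (u,u_t)|_{t=0}=(u_0,u_1).&\end{array}\right.\quad(CP1)
\]

\paragraph{Conservation laws} The energy and momentum densities are
\[
 e(u)=\tfrac12|\nabla u|^2+\tfrac12|u_t|^2+\tfrac1{p+1}|u|^{p+1},\qquad j(u)=-u_t\nabla u.
\]
Their integrals $E(u)$ and $P(u)$ over $\Rm^3$ are conserved, and finite-energy solutions are global. We write $M(u)=(E^2-|P|^2)^{1/2}$.

\paragraph{Scaling} The rescaling $u\mapsto\lambda^{2/(p-1)}u(\lambda x,\lambda t)$ preserves the equation and the norm of $\dot H^{s_p}\times\dot H^{s_p-1}$, where $s_p=\frac32-\frac2{p-1}$. It multiplies $E$, $P$ and $M$ by $\lambda^{\kappa_c}$, where
\[
 \kappa_c=2(1-s_p)=\frac{5-p}{p-1}.
\]
Thus $\kappa_c$ is the scale invariant exponent for the weight in
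\[
 E_\kappa(u_0,u_1)=\int_{\Rm^3}(1+|x|^\kappa)\,e(u)(x,0)\,dx.
\]

\paragraph{Non-radial initial data} The following results need no symmetry.
\begin{itemize}
\item The conformal conservation law gives scattering if $E_2<\infty$ and $u_0\in L^2$; see Ginibre--Velo \cite{GVconf} and Hidano \cite{Hidano}. Yang \cite{Yang} lowered the exponent to $\kappa>1$.
\item Shen \cite{Shen} used inward and outward energies to prove scattering for $\kappa>\frac{5-p}2$. This is the closest earlier result, and the best exponent that we have found in the literature. It exceeds $\kappa_c$ for all $3<p<5$.
\item Dodson, Lawrie, Mendelson and Murphy \cite{DLMM} proved scattering under the a priori assumption that the critical Sobolev norm stays bounded.
\item Shen \cite{ShenExt} showed that every finite-energy solution scatters outside any forward light cone.
\end{itemize}

\paragraph{Radial initial data} Dodson \cite{Dodson} proved scattering for all radial data in the critical Sobolev space, and Du--Liu \cite{DuLiu} extended this to inverse-square potentials. Shen \cite{ShenRad} went below scaling by proving that radial solutions scatter in the energy space if $\kappa>\frac{5-p}{p+1}$.

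\subsection{Motivation and Idea}

Our aim is to go below scaling without symmetry. By \cite{ShenExt}, it suffices to show that little energy ever enters the region $|x|<t-D$ when $D$ is large.

\paragraph{Decomposition in a cone shell} The argument of \cite{Shen} rests on the decay rate $t^{-\kappa}$ of the inward energy. This rate is slow because of waves arriving from far away, and those waves carry little total energy. We therefore write $u=v+w$ in a shell $-\Lambda\le t-|x|\le D$, where $w$ comes from the data in $|x|\gtrsim\Lambda$, and show that the inward energy of $v$ decays like $t^{-1}$. For this we use the $r$-weighted multipliers of Dafermos--Rodnianski \cite{DR}, which Yang \cite{Yang} applied to (CP1).

The equation of $w$ is modified so that $v$ is forced only where $|w|\lesssim|v|$. A device of this kind appears in Dodson's work on radial solutions in higher dimensions; see the account in \cite{DuLiu}. In our setting $w$ need not be small in any critical norm.

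\paragraph{A space-time bound} To control the interaction of $v$ and $w$ we must limit how long $u$ can stay concentrated. We use an interaction Morawetz functional, as introduced in \cite{CKSTT} for Schr\"odinger equations and used in \cite{DodsonInt} for waves. The energy-momentum tensor of a wave lacks the positivity behind Serre's estimates for fluids \cite{Serre1,Serre2}. For (CP1), however, its average over a large scale is positive up to a small error. We combine this observation with Lorentz boosts and an induction on scales, in the spirit of restriction theory \cite{Wolff}. The resulting bound involves $M$ rather than $E$. This matters because pieces of $u$ near the light cone have $M\ll E$.

\subsection{Main Results}

Define
\begin{equation}\label{kappastar}
 \kappa_*(p)=\begin{cases}\dfrac{5-p}{2+\sqrt{(p-3)(7-p)/2}},&3<p\le13/3;\\[3ex]
 \dfrac{(5-p)(3p-7)}{6(p-1)},&13/3\le p<5.\end{cases}
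\end{equation}
Our first theorem locates the energy, and the second is its application to scattering.

\begin{theorem}\label{main1}
Let $3<p<5$, $\kappa>\kappa_*(p)$ and $E_\kappa(u_0,u_1)\le\mathcal K$. There is $\alpha=\alpha(p,\kappa)>0$ such that the solution to (CP1) satisfies
\[
 \int_{|x|<|t|-\lambda}e(u)(x,t)\,dx\le C(p,\kappa,\mathcal K)\,\lambda^{-\alpha},\qquad t\in\Rm,\ \lambda>0.
\]
If also $\kappa>\kappa_c$, one may take $\alpha=\min\{\kappa,\frac{5-p}2\}$.
\end{theorem}

\begin{theorem}\label{main2}
Under the assumptions $3<p<5$, $\kappa>\kappa_*(p)$ and $E_\kappa(u_0,u_1)\le\mathcal K$, the following hold.
\begin{itemize}
\item[(a)] There are finite-energy free waves $u^\pm$ such that, with $s=1$,
\begin{equation}\label{scat}
 \lim_{t\to\pm\infty}\left\|(u-u^\pm,\partial_tu-\partial_tu^\pm)(\cdot,t)\right\|_{\dot H^s\times\dot H^{s-1}}=0.
\end{equation}
\item[(b)] If also $\kappa>\kappa_c$, then $\|u\|_{L^{2(p-1)}(\Rm^3\times\Rm)}\le C(p,\kappa,\mathcal K)$, and \eqref{scat} holds for all $s\in[s_p,1]$.
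\end{itemize}
\end{theorem}

\begin{remark}
Both $\kappa_*$ and $\kappa_c$ are smaller than $\frac{5-p}2$. So part (b) strictly extends the scattering theorem of \cite{Shen} for every $3<p<5$. Moreover $\kappa_*<\kappa_c$ exactly when $p<13/3$. In that range part (a) covers data outside the critical Sobolev space, such as data with $u_1\simeq(1+|x|)^{-m}$ and $3+\kappa<2m<3+\kappa_c$. Some rounded values follow.
\[
\begin{array}{c|ccccc}
p&3.2&3.5&4&13/3&4.5\\\hline
(5-p)/2&0.900&0.750&0.500&0.333&0.250\\
\kappa_c&0.818&0.600&0.333&0.200&0.143\\
\kappa_*&0.688&0.511&0.310&0.200&0.155
\end{array}
\]
\end{remark}

\begin{remark}
We do not claim that $\kappa_*$ is optimal. For $p>13/3$ we fall short of scaling by the factor $\frac{3p-7}6<\frac43$. The loss comes from the exponent $\gamma>1$ in Proposition \ref{shell}. With $\gamma=1$ our argument would give $\kappa>1-\sqrt{(p-3)/2}$, a threshold below $\kappa_c$ for all $p$. We have not proved the proposition with $\gamma=1$.
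\end{remark}

The space-time bound used in the proofs needs no weight.

\begin{theorem}\label{main3}
Let $3<p<5$ and $\eps>0$. For every finite-energy solution to (CP1) and every cube $Q\subset\Rm^3\times\Rm$ of side $\rho$,
\[
 \iint_Q|u|^{p+3}\,dxdt\le C(p,\eps)\,(E^2-|P|^2)\,(1+\rho^{\kappa_c}E)^\eps.
\]
\end{theorem}

\subsection{The Structure of This Paper}

Section 2 collects the local theory, two technical lemmata and the weighted estimates. Section 3 proves Theorem \ref{main3}. In Section 4 we apply it in cone shells, carry out the decomposition and prove Theorem \ref{main1}. Theorem \ref{main2} is deduced in Section 5.

\section{Preliminary Results}

\paragraph{Notation} We write $X=(x,t)$, $r=|x|$, $\omega=x/r$, $\tau=t-r$, $\Box=\partial_t^2-\Delta$ and $\partial_\pm=\partial_t\pm\partial_r$. The angular part of $\nabla$ is $\slashed\nabla$. We set
\[
 F(u)=|u|^{p-1}u,\quad G(u)=\frac{|u|^{p+1}}{p+1},\quad q(u)=\tfrac12|\slashed\nabla u|^2+G(u),\quad\Lp u=\frac{\partial_+(ru)}r,
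\]
and $\beta=\frac{p-3}2\in(0,1)$. Then $\frac{5-p}2=1-\beta$ and $\kappa_c=\frac{1-\beta}{1+\beta}$.

Integrals over the cone $C(\tau)=\{t-r=\tau,\ t\ge0\}$ are taken with respect to $dx$. The density of the energy flux through this cone is $\frac12|\partial_+u|^2+q(u)$.

A cube is a set $Q=Q_0\times I\subset\Rm^3\times\Rm$ with sides of equal length $\rho$ parallel to the axes. If $x_0$ is the centre of $Q_0$, we put $Q^*=\{|x-x_0|\le4\rho\}\times I$. Constants implied by $\lesssim$ may always depend on $p$.

For a unit vector $n$ we have
\begin{equation}\label{squares}
 e\pm n\cdot j=\tfrac12(u_t\mp n\cdot\nabla u)^2+\tfrac12|n\times\nabla u|^2+G(u).
\end{equation}
We will also use
\begin{equation}\label{mass}
 \int_{\Rm^3}G(u)\,dx\le E\pm n\cdot P,\qquad M^2\le(E+n\cdot P)(E-n\cdot P).
\end{equation}

\subsection{Strichartz Estimates and Local Theory}

Call $(m_1,m_2)$ admissible if $1/m_1+3/m_2=1/2$ and $6\le m_2<\infty$. For such a pair the Strichartz estimates \cite{GV} give
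\[
 \|z\|_{L^{m_1}L^{m_2}}\lesssim_{m_2}\|(z,z_t)(\cdot,t_0)\|_{\dot H^1\times L^2}+\|\Box z\|_{L^1L^2}
\]
on any time interval containing $t_0$. The usual fixed-point argument solves (CP1) on intervals of length $c_pE^{-1/\kappa_c}$; see \cite[Section 2]{Shen}. Adding up such intervals, we get
\begin{equation}\label{local}
 \|u\|_{L^{m_1}L^{m_2}(\Rm^3\times I)}\lesssim_{m_2}E^{1/2}\left(1+|I|E^{1/\kappa_c}\right)^{1/m_1}.
\end{equation}

Finite-energy solutions obey finite speed of propagation and depend continuously on their data, locally uniformly in time. We call a solution \emph{regular} if its data lie in $C_c^\infty$. Since $F\in C^3$, regular solutions are of class $C^2$. A Lorentz transform of a regular solution is again a finite-energy solution, and $(E,P)$ transforms as a four-vector.

We quote two results. The first belongs to the local theory in the critical space; see \cite{LS} and \cite[Section 2]{Shen}.

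\begin{proposition}\label{critical}
Data in $\dot H^{s_p}\times\dot H^{s_p-1}$ generate a maximal solution which is continuous in this space and lies in $L^{2(p-1)}_{x,t}$ on compact time intervals. If this norm is finite on the forward lifespan, the solution is forward global and scatters in $\dot H^{s_p}\times\dot H^{s_p-1}$.
\end{proposition}

\begin{theorem}[Shen \cite{ShenExt}]\label{exterior}
Let $3<p<5$. For every finite-energy solution $u$ to (CP1) there is a finite-energy free wave $u^+$ such that, for every $\lambda\in\Rm$,
\[
 \lim_{t\to+\infty}\int_{|x|>t-\lambda}|\nabla_{x,t}(u-u^+)|^2dx=0.
\]
\end{theorem}

\subsection{Technical Lemmata}

\begin{lemma}[Localization]\label{localize}
Let $u$ be a finite-energy solution, $Q=Q_0\times I$ a cube of side $\rho$, and $n$ a unit vector. There is a finite-energy solution $u_Q$ which equals $u$ on $Q$, vanishes on $(\Rm^3\times I)\setminus Q^*$, and satisfies, for both signs,
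\[
 E(u_Q)\pm n\cdot P(u_Q)\lesssim\frac1\rho\iint_{Q^*}\left(e(u)\pm n\cdot j(u)+\rho^{-2}u^2\right)dxdt.
\]
In particular $E(u_Q)\lesssim E(u)$.
\end{lemma}

\begin{proof}
Choose $t_0\in I$ at which both spatial integrals on the right are at most three times their averages over $I$. Let $0\le\chi\le1$ equal $1$ for $|x-x_0|\le2\rho$ and vanish for $|x-x_0|\ge3\rho$, with $|\nabla\chi|\lesssim1/\rho$. Let $u_Q$ have data $(\chi u,\chi u_t)$ at time $t_0$. Finite speed of propagation and \eqref{squares} give the stated properties. The last claim follows from $\rho^{-2}\int_{|x-x_0|\le4\rho}u^2dx\lesssim\|u\|_{L^6}^2$.
\end{proof}

The next lemma replaces the false endpoint estimate $L^2L^\infty$. It also allows other foliations than that by time slices.

\begin{lemma}\label{suplemma}
Let $T\ge2$, $N_1>0$ and $|I|\le T$. Let $u$ be a solution with energy $E\le T$, and put $\mathcal S=\iint_{\Rm^3\times I}|u|^{2p-2}$. Let $\vartheta$ be a $1$-Lipschitz function on a compact set $U\subset\Rm^3\times I$, with values in an interval of length $T$. Then there are a set $Z$ with $|Z|\le T^{-N_1}$ and a function $a$ such that
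\[
 |u|\le a\circ\vartheta\ \text{ on }U\setminus Z,\qquad\|a\|_{L^2(\Rm)}^2\lesssim_{N_1}(\log T)^2E(1+\mathcal S).
\]
\end{lemma}

\begin{proof}
Let $N$ be a large power of $T$. A subscript $N$ denotes convolution in $x$ with a standard radial mollifier of width $1/N$. For continuous $g$, let $g^\vartheta(s)$ be the maximum of $|g|$ on $U\cap\{\vartheta=s\}$, or $0$ if this set is empty. We claim that free waves $z$ satisfy
\begin{equation}\label{logstr}
 \|(z_N)^\vartheta\|_{L^2}^2+\|z_N\|_{L^2L^\infty(\Rm^3\times I)}^2\lesssim\log T\,\|(z,z_t)(\cdot,0)\|_{\dot H^1\times L^2}^2.
\end{equation}
Consider the functionals $z\mapsto z_N(X)$ on $\dot H^1\times L^2$. The inverse Fourier transform of $|\xi|^{-2}\cos(t|\xi|)$ is $\one_{|x|>|t|}/(4\pi|x|)$. The inner product of the functionals at $X$ and $X'$ is this function, mollified twice and evaluated at $X-X'$. It is therefore $O\big((N^{-1}+|X-X'|)^{-1}\big)$.

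Choose measurably points $X(s)$ at which the maxima are attained. Then $|X(s)-X(s')|\ge|s-s'|$, so duality and Schur's test bound the first term of \eqref{logstr}. The second term is the case $\vartheta=t$, with $U$ increasing to $\Rm^3\times I$.

Next, $\|(u-u_N)(\cdot,t)\|_{L^2}\lesssim E^{1/2}/N$. By H\"older's inequality and \eqref{local},
\[
 \left\||u|^{p-1}(u-u_N)\right\|_{L^1L^2}\le\|u\|_{L^5L^{10}}^{p-1}\|u-u_N\|_{L^5L^{10}}^{\frac{p-1}4}\|u-u_N\|_{L^1L^2}^{\frac{5-p}4}\le E^{1/2}
\]
on $I$, once $N$ is a sufficiently large power of $T$.

Divide $I$ into $O(1+\mathcal S\log T)$ intervals on which $\iint|u|^{2p-2}\le c/\log T$. On each of them Duhamel's formula and \eqref{logstr} give
\[
 \|F(u)\|_{L^1L^2}\le E^{1/2}+\Big(\frac c{\log T}\Big)^{1/2}\|u_N\|_{L^2L^\infty}\le E^{1/2}+Cc^{1/2}\left(E^{1/2}+\|F(u)\|_{L^1L^2}\right).
\]
For small $c$ this yields $\|F(u)\|_{L^1L^2}\lesssim E^{1/2}$. We apply \eqref{logstr} again on each interval and sum the squares, obtaining $\|(u_N)^\vartheta\|_{L^2}^2\lesssim(\log T)^2E(1+\mathcal S)$.

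Finally take $Z=\{X\in U:|u-u_N|>(E/T)^{1/2}\}$, which has measure $O(T^2N^{-2})$, and $a=(u_N)^\vartheta+(E/T)^{1/2}\one_{\vartheta(U)}$.
\end{proof}

\subsection{Weighted Morawetz Estimates}

The estimates of this subsection are variants of those in \cite{DR,Shen,Yang}.

\begin{lemma}\label{weighted}
Let $0<k\le1$, $\tau_0\le+\infty$ and $U=\{t_0\le t\le t_1,\ \tau\le\tau_0\}$, where $t_0\ge0$. Denote the time slices of $U$ by $U_t$. Suppose that $v$ has compact support, $(v,v_t)\in C([t_0,t_1];H^1\times L^2)$, and $\Box v+F(v)=f$ with $F(v),f\in L^1L^2$. Define
\begin{align*}
 \mathcal B_k(v)={}&\sup_t\int_{U_t}r^k\left(|\Lp v|^2+q(v)\right)dx+\operatorname*{ess\,sup}_\tau\int_{C(\tau)\cap U}r^k|\Lp v|^2dx\\
 &+\iint_Ur^{k-1}\left(|\Lp v|^2+q(v)\right)dxdt.
\end{align*}
Then
\[
 \mathcal B_k(v)\lesssim_k\int_{U_{t_0}}r^k\left(|\Lp v|^2+q(v)\right)dx+\iint_Ur^k|f||\Lp v|\,dxdt.
\]
\end{lemma}

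\begin{proof}
After mollification we may assume that $v$ is smooth. The function $\psi=rv$ solves $\partial_-\partial_+\psi-r^{-2}\Delta_\omega\psi+r^{1-p}F(\psi)=rf$. Multiply by $r^k\partial_+\psi$. Up to a divergence on $\mathbb S^2$, the result is
\begin{align*}
 r^{k+2}f\,\Lp v={}&\partial_-\left(\tfrac12r^{k+2}|\Lp v|^2\right)+\partial_+\left(r^{k+2}q(v)\right)\\
 &+r^{k+1}\left(\tfrac k2|\Lp v|^2+\tfrac{2-k}2|\slashed\nabla v|^2+(p-1-k)G(v)\right).
\end{align*}
Integrate against $d\omega\,dr\,dt$ over $\{t_0\le t\le t',\ \tau\le\tau'\}$, where $t'\le t_1$ and $\tau'\le\tau_0$. There is no contribution from $r=0$. The terms on $t=t'$ and on $\tau=\tau'$ are nonnegative and give the first two terms of $\mathcal B_k(v)$.
\end{proof}

For $\lambda>0$ and $t\ge0$ we define the interior energies
\[
 \Phi(\lambda,t)=\int_{|x|<t-\lambda}e(u)(x,t)\,dx,\qquad\Phi(\lambda)=\sup_{t\ge0}\Phi(\lambda,t).
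\]
By the energy identity, $\Phi(\lambda,t)$ equals the flux through $C(\lambda)$ up to time $t$. It is nondecreasing in $t$ and nonincreasing in $\lambda$.

\begin{lemma}\label{apriori}
Let $0<\kappa<1$ and let $u$ be regular with $E_\kappa\le\mathcal K$. The following hold for $t\ge0$ and $r,\lambda>0$, with constants depending on $p,\kappa,\mathcal K$.
\begin{itemize}
\item[(a)] $\mathcal B_\kappa(u)\lesssim1$ for $U=\{t\ge0\}$.
\item[(b)] $\int_{|x|=r}|u(x,t)|^2dS\lesssim r^{1-\kappa}$.
\item[(c)] $\int_{|x|>t+\lambda}e(u)\,dx+\int_{C(-\lambda)}q(u)\,dx\lesssim\lambda^{-\kappa}$.
\item[(d)] For $t_1\ge0$,
\[
 \lambda\,\Phi(\lambda,t_1)\le\iint_{0<\tau<\lambda,\ t<t_1}\left(|\Lp u|^2+q(u)\right)dxdt\lesssim t_1^{1-\kappa}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{weighted} and Hardy's inequality $\int r^{\kappa-2}u_0^2\lesssim\int r^\kappa|\nabla u_0|^2$.

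At $t=0$, part (b) follows from
\begin{equation}\label{trace0}
 \int_{|x|=r}u_0^2\,dS\le r\int_{|x|>r}|\nabla u_0|^2dx.
\end{equation}
For $t>0$, integrate $\partial_+(ru)$ along the outgoing rays, starting from $t=0$ or $r=0$. By (a) and the Cauchy--Schwarz inequality, the increment of $ru$ has norm $O(r^{(1-\kappa)/2})$ in $L^2(\mathbb S^2)$.

Part (c) is the energy identity outside $C(-\lambda)$.

For (d), note that $r^2|\Lp u|^2=r^2|\partial_+u|^2+\partial_+(ru^2)$. So for $\tau>0$, $\Phi(\tau,t_1)$ is at most the integral of $|\Lp u|^2+q(u)$ over $C(\tau)\cap\{t<t_1\}$. Integrate over $0<\tau<\lambda$, and then use (a) and $r\le t_1$.
\end{proof}

\section{A Space-time Bound by Energy and Momentum}

\subsection{Splitting a Solution}

The point of the following lemma is that $C_0$ does not depend on $K$.

\begin{lemma}\label{split}
There is $C_0=C_0(p)\ge1$ with the following property. Let a cube $Q$ of side $K\rho$, $K\in\mathbb N$, be divided into $K^4$ cubes $Q_i$ of side $\rho$. Let $u$ be a solution whose energy $E$ satisfies $\rho^{\kappa_c}E\ge K^4$. Then there are solutions $u_i$ with $u_i=u$ on $Q_i$ and
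\[
 E(u_i)\le C_0E,\qquad\sum_iM(u_i)^2\le C_0E^2.
\]
\end{lemma}

\begin{proof}
By scaling and translation we assume that $\rho=1$ and that $Q$ is centred at the origin. Replace $u$ by the solution $u_Q$ of Lemma \ref{localize}, which we may assume is nonzero. Its energy is $O(E)$ and it is supported in $W=\{|x|\le4K+|t|\}$.

\emph{Step 1: the averaged stress is almost positive.} Put
\[
 \ell=\tfrac12(u_t^2-|\nabla u|^2)-G(u),\qquad\Theta=\nabla u\otimes\nabla u+\ell\,\mathrm{Id}.
\]
The identities
\[
 \partial_te+\operatorname{div}j=0,\qquad\partial_tj+\operatorname{div}\Theta=0,\qquad\ell=\tfrac14\Box(u^2)+\tfrac{p-1}2G(u)
\]
hold for regular solutions. By approximation they hold for $u$ in the sense of distributions.

Let a tilde denote convolution in $\Rm^4$ with $\varphi(X)=c\exp(-\sqrt{1+|X|^2})$, normalized by $\int\varphi=1$. We have $|\Box\varphi|\lesssim\varphi$ and
\begin{equation}\label{slow}
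 \varphi(X+X')\ge\exp(-|X'|)\,\varphi(X).
\end{equation}
Set $\zeta=\varphi*\one_W$, so that $\int\zeta\,dx\lesssim K^3$ for $|t|\le K$. Because $p>3$, we have $\frac{p-1}2G(u)-Cu^2\ge G(u)-C'\one_W$. Hence
\begin{equation}\label{lagr}
 \tilde\ell\ge\tilde G-C'\zeta.
\end{equation}

Let $V=\tilde j/\tilde e$, so that $|V|\le1$, and let $\Pi=\tilde\Theta-\tilde e\,V\otimes V$. For a unit vector $\xi$ and a constant $s$, the relation $e=u_t^2-\ell$ gives
\[
 \Theta(\xi,\xi)-2s\,j\cdot\xi+s^2e=(\xi\cdot\nabla u+su_t)^2+(1-s^2)\ell.
\]
Convolve this with $\varphi$, evaluate at $X$, and take $s=V(X)\cdot\xi$. By \eqref{lagr} we obtain $\Pi(\xi,\xi)\ge-C'\zeta$. Also $\operatorname{tr}\Theta=e+2(\ell-G)$. Therefore $\Pi'=\Pi+C'\zeta\,\mathrm{Id}$ satisfies
\begin{equation}\label{positive}
 \Pi'\ge0,\qquad\tilde e\operatorname{tr}\Pi'\ge\tilde e^2-|\tilde j|^2.
\end{equation}

\emph{Step 2: the interaction functional.} Let $\langle z\rangle=\sqrt{1+|z|^2}$ and let $\mathcal H(z)$ be its Hessian. This matrix is even, bounded and nonnegative, and $\mathcal H(z)\ge c\,\mathrm{Id}$ for $|z|\le1$. Define
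\[
 \mathcal I(t)=\iint\frac{x-y}{\langle x-y\rangle}\cdot\tilde j(x,t)\,\tilde e(y,t)\,dxdy,\qquad|\mathcal I(t)|\lesssim E^2.
\]
The averaged densities are smooth, decay exponentially in $x$, and obey the conservation laws. We integrate by parts and symmetrize in $x,y$. With $\mathcal H=\mathcal H(x-y)$ this gives
\begin{align*}
 \mathcal I'(t)&=\iint\left[\operatorname{tr}\big(\mathcal H\tilde\Theta(x)\big)\tilde e(y)-\mathcal H\big(\tilde j(x),\tilde j(y)\big)\right]dxdy\\
 &=\iint\left[\operatorname{tr}\big(\mathcal H\Pi(x)\big)+\tfrac12\tilde e(x)\,\mathcal H\big(V(x)-V(y),V(x)-V(y)\big)\right]\tilde e(y)\,dxdy.
\end{align*}
The second term is nonnegative. Replacing $\Pi$ by $\Pi'$ in the first costs $O(K^3E)$ for $|t|\le K$. After that we may restrict the integral to $|x-y|\le1$, where $\tilde e(y)\gtrsim\tilde e(x)$ by \eqref{slow}. Using \eqref{positive} and integrating in time, we find
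\begin{equation}\label{interaction}
 \iint_Q\left(\tilde e^2-|\tilde j|^2\right)dxdt\lesssim E^2+K^4E\lesssim E^2.
\end{equation}

\emph{Step 3: the pieces.} Choose $X_i\in Q_i$ at which $\tilde e^2-|\tilde j|^2$ is at most its average over $Q_i$. Choose a unit vector $n_i$ with $n_i\cdot\tilde j(X_i)=|\tilde j(X_i)|$. Let $u_i$ be given by Lemma \ref{localize} for $Q_i$ and $n_i$. By \eqref{squares}, $u^2\lesssim1+e\pm n_i\cdot j$. So \eqref{slow} yields
\[
 E(u_i)\pm n_i\cdot P(u_i)\lesssim1+\tilde e(X_i)\pm|\tilde j(X_i)|.
\]
Since $\tilde e\lesssim E$, we get $E(u_i)\lesssim E$. By \eqref{mass}, $M(u_i)^2\lesssim(\tilde e^2-|\tilde j|^2)(X_i)+E$. Summing over $i$ and using \eqref{interaction} and $K^4\le E$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

\paragraph{Induction on scales} For $N>0$, let $\Gamma(N)$ be the least constant such that
\[
 \left|\{X\in Q:|u(X)|>1\}\right|\le\Gamma(N)\,M(u)^2
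\]
for all finite-energy solutions $u$ and all cubes $Q$ whose side $\rho$ satisfies $\rho E(u)<N$. By continuous dependence and Fatou's lemma, it suffices to test nonzero regular solutions.

For such a solution $M>0$, by \eqref{mass}. The boost with velocity $P/E$ takes $u$ to a solution $\hat u$ of energy $M$. It preserves volume and has operator norm at most $2E/M$. So it maps $Q$ into a cube $\hat Q$ of side
\[
 \hat\rho=4\rho E/M,\qquad\text{and}\qquad\hat\rho M<4N.
\]
Sobolev's inequality gives $\iint_{\hat Q}\hat u^6\lesssim\hat\rho M^3$. Hence
\begin{equation}\label{base}
 \Gamma(N)\lesssim N.
\end{equation}

Fix $0<\eps\le1$ and an integer $K\ge8C_0$ with $C_0(4C_0/K)^\eps\le1$. There are two cases.
\begin{itemize}
\item If $(\hat\rho/K)^{\kappa_c}M\ge K^4$, apply Lemma \ref{split} to $\hat u$ and $\hat Q$. Each piece satisfies $(\hat\rho/K)E(u_i)<4C_0N/K$. So the level set has measure at most $C_0\Gamma(4C_0N/K)M^2$.
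\item Otherwise $\iint_{\hat Q}|\hat u|^{p+3}\le C(K)M^2$. Indeed, this inequality is scale invariant. When $M=1$ we have $\hat\rho\lesssim_K1$, and it follows from \eqref{local} for the pairs $(\infty,6)$ and $(8,8)$, because $6<p+3<8$.
\end{itemize}
Thus $\Gamma(N)\le\max\{C_0\Gamma(4C_0N/K),\,C(K)\}$. Starting from \eqref{base} for $N\le1$, induction gives $\Gamma(N)\lesssim_\eps N^\eps$ for all $N>0$.

\paragraph{Summing the level sets} Applying this to the solution $h^{-1}u(h^{-(p-1)/2}X)$, we get
\[
 \left|\{X\in Q:|u|>h\}\right|\lesssim_\eps h^{-(p+3)}M^2\,(h^{p-3}\rho E)^\eps,\qquad h>0.
\]
To finish we may assume that $u$ is regular and, by scaling, that $E=1$. Then $M\le1$. Since $\kappa_c<1$, estimate \eqref{local} for $\hat u$ gives
\[
 \iint_Qu^8\lesssim M^4(1+\hat\rho M^{1/\kappa_c})\lesssim M^2(1+\rho).
\]
For any $h_0>0$ it follows that
\[
 \iint_Q|u|^{p+3}\lesssim_\eps M^2(h_0^{p-3}\rho)^\eps+h_0^{p-5}M^2(1+\rho).
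\]
Take $h_0=(1+\rho)^{1/(5-p)}$. As $\eps$ is arbitrary, the theorem follows.\qed

\section{Energy Distribution of Solutions}

In Subsections \ref{sec:shell} and \ref{sec:decomp} we assume that $0<\kappa\le1-\beta$ and that $u$ is regular with $E_\kappa\le\mathcal K$. We also assume, for some $\alpha\in[0,\kappa]$, that
\[
 \Phi(\lambda)\lesssim\lambda^{-\alpha},\qquad\lambda>0.\tag{$H_\alpha$}
\]
Note that $(H_0)$ always holds. Implicit constants may depend on the exponents, on $\mathcal K$ and on the constant in $(H_\alpha)$, but not otherwise on $u$.

We work at times $t\simeq T$ with $T$ large. Given a small $\eps>0$, we write $A\lessapprox B$ for $A\lesssim_\eps T^{C\eps}B$, where $C$ depends only on $p$. We put
\[
 \nu=T^{-\kappa},\qquad N_0=\frac{100}{5-p},\qquad\gamma=\begin{cases}2/(2-\beta),&\beta\le2/3;\\(1+3\beta)/2,&\beta\ge2/3.\end{cases}
\]
The sphere $\{|x|=t-\tau\}\times\{t\}$ is denoted by $\Sigma(\tau,t)$.

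\subsection{Estimates in Cone Shells}\label{sec:shell}

\begin{definition}
Let $\lambda\in\{1,2,4,\dots\}$ with $\lambda\le T/20$. A shell is a set $\mathcal L=\{T\le t\le2T,\ \tau\in J\}$ of one of the following types, each with a number $\mu$.
\begin{itemize}
\item Outer shells: $J=[-2\lambda,-\lambda]$, or $J=[-1,1]$ with $\lambda=1$. Here $\mu=\lambda^{-\kappa}$.
\item Inner shells: $J=[\lambda,2\lambda]$. Here $\mu=\min\{\lambda^{-\alpha},T^{1-\kappa}/\lambda\}$.
\end{itemize}
In both cases we set $Y=\lambda^{1-\beta}\nu^\beta$. Note that $\nu\le\mu\le T\nu/\lambda$.
\end{definition}

\begin{proposition}\label{shell}
Every shell $\mathcal L$ has the following properties.
\begin{itemize}
\item[(a)] $\iint_{\mathcal L}|u|^{2p-2}dxdt\lessapprox\mu Y$.
\item[(b)] There are $h\ge0$, a set $Z$ with $|Z|\lesssim T^{-N_0-1}$, and a function $B$ on $J$ with
\[
 \int_JB(\tau)\,d\tau\lessapprox Y(1+\mu Y)^{\gamma-1},
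\]
such that for all $\tau\in J$ and $T\le t\le2T$,
\[
 h^{p-3}+\int_{\Sigma(\tau,t)\setminus Z}|u|^{2p-4}\one_{|u|>h}\,dS\le B(\tau).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $\theta=(\lambda/T)^{1/2}$ and $\rho=\theta T$. Let $\mathcal L^*=\{T/2\le t\le3T,\ \operatorname{dist}(\tau,J)\le\lambda/2\}$. On this set $r\simeq T$.

The energy on each time slice of $\mathcal L^*$ is $O(\mu)$, and so is the integral of $q(u)$ over each $C(\tau)\cap\mathcal L^*$. For outer shells this follows from Lemma \ref{apriori}(c), or from energy conservation if $J=[-1,1]$. For inner shells both quantities are at most $\Phi(\lambda/2,3T)$, and we use $(H_\alpha)$ and Lemma \ref{apriori}(d). Together with Lemma \ref{apriori}(a),(b), this gives
\begin{equation}\label{inputs}
 \iint_{\mathcal L^*}(\theta^2e+q)\,dxdt\lesssim\lambda\mu,\qquad\int_{C(\tau)\cap\mathcal L^*}\left(|\partial_+u|^2+T^{-2}u^2\right)dx\lesssim\nu.
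\end{equation}

\emph{Step 1: covering by boosted cubes.} Let $X_0\in\mathcal L$ have coordinates $t_0,\tau_0,\omega_0$. Rotate so that $\omega_0=(1,0,0)$, write $x=(x_1,y)$, and make the Lorentz transformation
\[
 t'+x_1'=\theta(t+x_1),\qquad t'-x_1'=\theta^{-1}(t-x_1),\qquad y'=y.
\]
In the new coordinates let $Q$ be the cube of side $c\rho$ centred at $X_0$, where $c$ is a small absolute constant.

On $Q^*$ the functions $t+x_1$, $t-x_1$ and $y$ vary by $O(cT)$, $O(c\lambda)$ and $O(c\rho)$ respectively. Since $0\le r-x_1\le|y|^2/x_1$, we have $Q^*\subset\mathcal L^*$ and $|\omega-\omega_0|\lesssim\theta$ on $Q^*$. Conversely, for a smaller constant $c'$, the cube $Q$ contains all points with
\[
 |t-t_0|\le c'T,\qquad|\tau-\tau_0|\le c'\lambda,\qquad|\omega-\omega_0|\le c'\theta.
\]
So $\mathcal L$ can be covered by $O(\theta^{-2})$ such cubes, in such a way that the sets $Q^*$ have bounded overlap.

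On $Q^*$ we have
\[
 |(\partial_t+\partial_1)u|\lesssim|\partial_+u|+\theta|\slashed\nabla u|+\theta^2|\nabla u|,\qquad|\nabla_yu|\lesssim|\slashed\nabla u|+\theta|\nabla u|.
\]
Also $\partial_{t'}\pm\partial_{1'}=\theta^{\mp1}(\partial_t\pm\partial_1)$. By \eqref{squares}, the densities in the new coordinates satisfy
\[
 e'+j_1'\lesssim\theta^2e+q,\qquad e'-j_1'\lesssim\theta^{-2}|\partial_+u|^2+\theta^2e+q.
\]
The same derivative bounds, applied to the function $\tau$, give $|\nabla_{x',t'}\tau|\lesssim\theta$ on $Q$.

\emph{Step 2: the localized solutions.} Apply Lemma \ref{localize} in the new coordinates with $n=(1,0,0)$. Below, the energy and momentum of $u_Q$ refer to these coordinates. By \eqref{inputs}, bounded overlap and $\lambda\mu\le T\nu$,
\begin{equation}\label{sumE}
 \sum_QE(u_Q)\lesssim\rho^{-1}\left(\theta^{-2}\lambda\nu+\lambda\mu+\rho^{-2}T^2\lambda\nu\right)\lesssim\nu/\theta.
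\end{equation}
In particular $E(u_Q)\lesssim T^{1/2}$. H\"older's inequality on a cap of radius $O(\theta)$ and the embedding $H^1(\mathbb S^2)\subset L^{2/\eps}(\mathbb S^2)$ give
\[
 \iint_{Q^*}u^2\lessapprox\theta^2\iint_{\mathcal L^*}\left(T^2|\slashed\nabla u|^2+u^2\right)\lesssim\rho^2\lambda\mu.
\]
Hence $E(u_Q)+P_1(u_Q)\lessapprox\lambda\mu/\rho=\theta\mu$. Now \eqref{mass} and \eqref{sumE} yield
\[
 \iint_{Q^*}|u_Q|^{p+1}\lessapprox\lambda\mu,\qquad\sum_QM(u_Q)^2\lessapprox\mu\nu.
\]
By Theorem \ref{main3},
\begin{equation}\label{p3}
 \iint_{\mathcal L}|u|^{p+3}\le\sum_Q\iint_{Q^*}|u_Q|^{p+3}\lessapprox\mu\nu.
\end{equation}
We have $2p-2=(1-\beta)(p+1)+\beta(p+3)$ and $(\lambda\mu)^{1-\beta}(\mu\nu)^\beta=\mu Y$. So H\"older's inequality, \eqref{inputs} and \eqref{p3} prove (a). In the same way $\iint_{Q^*}|u_Q|^{2p-2}\lessapprox\mu Y$ for each $Q$.

\emph{Step 3: two bounds on spheres.} Apply Lemma \ref{suplemma} to each $u_Q$, with $U=Q$, $\vartheta=\tau/(C\theta)$ and $N_1=N_0+2$. Sum the squares of the resulting functions and use \eqref{sumE}. We obtain a set $Z$ with $|Z|\lesssim T^{-N_0-1}$ and a function $a$ such that
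\begin{equation}\label{abound}
 |u|\le a(\tau)\ \text{ on }\mathcal L\setminus Z,\qquad\int_Ja^2d\tau\lessapprox\nu(1+\mu Y).
\end{equation}

Next let $A(\tau)=\sup_{T\le t\le2T}\int_{\Sigma(\tau,t)}|u|^{(p+5)/2}dS$. The fundamental theorem of calculus along $C(\tau)$ gives
\[
 A(\tau)\lesssim\int_{C(\tau)\cap\mathcal L}|u|^{\frac{p+3}2}\left(|\partial_+u|+T^{-1}|u|\right)dx.
\]
By the Cauchy--Schwarz inequality, \eqref{inputs} and \eqref{p3},
\begin{equation}\label{Abound}
 \int_JA^2d\tau\lessapprox\mu\nu^2.
\end{equation}

\emph{Step 4: choice of $h$ and $B$.} Note that $2p-4=\frac{p+5}2+(3\beta-2)$. If $\beta\le2/3$, we take
\[
 h^2=\frac\nu\lambda(1+\mu Y)^{\frac1{2-\beta}},\qquad B=h^{2\beta}+h^{3\beta-2}A.
\]
Then \eqref{Abound} gives
\[
 \int_JB\,d\tau\lessapprox Y(1+\mu Y)^{\frac\beta{2-\beta}}+Y(\mu Y)^{\frac12}(1+\mu Y)^{\frac{3\beta-2}{4-2\beta}}\lesssim Y(1+\mu Y)^{\gamma-1}.
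\]
If $\beta>2/3$, we take $h=0$ and $B=a^{3\beta-2}A$. By H\"older's inequality, \eqref{abound} and \eqref{Abound},
\[
 \int_JB\,d\tau\lesssim\lambda^{\frac{3(1-\beta)}2}\|a\|_{L^2}^{3\beta-2}\|A\|_{L^2}\lessapprox Y(\mu Y)^{\frac12}(1+\mu Y)^{\frac{3\beta-2}2}\le Y(1+\mu Y)^{\gamma-1}.\qedhere
\]
\end{proof}

\subsection{Decomposition of Solutions}\label{sec:decomp}

\begin{proposition}\label{key}
Let $l,d\in(0,1]$ and $\sigma=d(1-\beta)-\kappa\beta$. Suppose that $(H_\alpha)$ holds and that
\begin{equation}\label{cond}
 l(1-\beta-\kappa)<\kappa\beta,\qquad\sigma+(\gamma-1)\max\{\sigma-\alpha d,0\}<\kappa l.
\end{equation}
Then $\Phi(R^d)\lesssim R^{1-\kappa-d}+R^{-\kappa l}$ for all $R\ge1$.
\end{proposition}

\begin{proof}
We may assume that $R$ is large. Set
\[
 \Lambda=R^l/20,\quad D=R^d/20,\quad\delta=R^{-\kappa l},\quad\Omega=\{t\ge R,\ -\Lambda\le\tau\le D\}.
\]
Let $T$ range over $R,2R,4R,\dots$. The set $\Omega_T=\Omega\cap\{T\le t\le2T\}$ is covered by $O(\log T)$ shells: the outer ones with $\lambda\le\Lambda$ and the inner ones with $\lambda\le D$. Because $\alpha\le\kappa\le1-\beta$, these shells satisfy
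\begin{align*}
 &\mu Y\le1,&&\delta Y\le R^{l(1-\beta-\kappa)-\kappa\beta}(R/T)^{\kappa\beta}&&\text{(outer)};\\
 &\mu Y\le R^{\sigma-\alpha d},&&\delta Y\le R^{\sigma-\kappa l}(R/T)^{\kappa\beta}&&\text{(inner)}.
\end{align*}
By \eqref{cond} there is thus $\eta\in(0,1)$, depending only on the exponents, such that
\begin{equation}\label{small}
 \delta Y(1+\mu Y)^{\gamma-1}\lesssim T^{-\eta}\ \text{ for all these shells},\qquad\delta(\Lambda+D)^{1-\beta}\nu^\beta\lesssim T^{-\eta}.
\end{equation}
We fix $\eps$ so small that all the losses $T^{C\eps}$ below are at most $T^{\eta/4}$.

\emph{Step 1: definition of $v$ and $w$.} Let $0\le\chi_0\le1$ be smooth on $\Rm^3$, equal to $0$ for $|x|\le1/2$ and to $1$ for $|x|\ge1$. Let $0\le\chi_1\le1$ be smooth on $\Rm$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Define
\[
 H(u,w)=\chi_1(u/w)\left[F(u-w)+F(w)-F(u)\right],\qquad H(u,0)=0.
\]
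Let $w$ solve
\[
 \Box w+F(w)=\one_\Omega H(u,w),\qquad(w,w_t)|_{t=0}=\chi_0(x/\Lambda)(u_0,u_1).
\]
We have $|H|\lesssim|w|^p$ and $|\partial_wH|\lesssim|w|^{p-1}$, uniformly in $u$. So the usual fixed-point argument applies, and $w$ exists as long as its energy is bounded.

Up to time $R$, $w$ is a regular solution of (CP1). By Lemma \ref{apriori}(b), its data have energy $O(\delta)$ and weighted energy $E_\kappa=O(1)$. By finite speed of propagation, $w=u$ for $\tau\le-\Lambda$.

Put $v=u-w$ and $f=\Box v+F(v)$. Then $v=f=0$ for $\tau<-\Lambda$, while in $\Omega$
\[
 f=(1-\chi_1(u/w))\left[F(v)+F(w)-F(u)\right].
\]
At points of $\Omega$ where $f\ne0$ we have $|w|\le|u|/2$. At such points
\begin{equation}\label{fbound}
 |v|\simeq|u|,\qquad|f|\lesssim|v|^{p-1}|w|\lesssim|u|^p.
\end{equation}

We use a continuity argument. Let $t_1>R$ lie in the lifespan of $w$, and assume that
\begin{equation}\label{boot}
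 \mathcal N(t_1):=\left\|\one_\Omega|w|^p\right\|_{L^1L^2(\Rm^3\times[R,t_1])}\le\delta^{1/2}.
\end{equation}
In Steps 2--4 all sets are restricted to $R\le t\le t_1$, and no constant depends on $t_1$.

\emph{Step 2: estimates for $w$.} The energy identity and \eqref{boot} give
\begin{equation}\label{wenergy}
 \sup_t\int e(w)\,dx+\operatorname*{ess\,sup}_\tau\int_{C(\tau)}q(w)\,dx\lesssim\delta.
\end{equation}
We claim that for admissible pairs
\begin{equation}\label{wstr}
 \|\one_\Omega w\|_{L^{m_1}L^{m_2}}\lesssim_{m_2}\delta^{1/2}.
\end{equation}
The argument is adapted from \cite{ShenExt}. Let $z$ solve $\Box z=\one_{\tau>-\Lambda}\Box w$ with zero data at $t=R$. The past of a point of $\Omega$ lies in $\{\tau\le D\}$, so on $\Omega$ the function $z$ depends only on the source in $\Omega$. Hence $z$ satisfies \eqref{wstr}, by \eqref{boot}.

The function $w-z$ equals $w$ for $\tau\le-\Lambda$, and $\Box(w-z)=-\one_{\tau\le-\Lambda}F(w)$. Therefore
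\[
 \tfrac12\|\nabla_{x,t}(w-z)(\cdot,t_1)\|_{L^2}^2=\tfrac12\|\nabla_{x,t}w(\cdot,R)\|_{L^2}^2-\iint_{\tau\le-\Lambda}\partial_tG(w)\,dxdt\lesssim\delta.
\]
Here we used that $G\ge0$ and that, for fixed $x$, the integration in $t$ starts at $R$. The future of a point of $\{\tau>-\Lambda\}$ stays in this set. So on this set $w-z$ coincides with the free wave having the same data at time $t_1$. The Strichartz estimates for that free wave complete the proof of \eqref{wstr}.

\emph{Step 3: the estimate for $v$.} Let $\mathcal B=\mathcal B_1(v)$ on $U=\{R\le t\le t_1,\ \tau\le D\}$. At time $R$ the function $v$ is supported in $r\le2R$, and Lemma \ref{apriori}(a) applies to both $u$ and $w$ up to that time. So Lemma \ref{weighted} gives
\begin{equation}\label{Bineq}
 \mathcal B\lesssim R^{1-\kappa}+\sum_TT\iint_{\Omega_T}|f||\Lp v|\,dxdt<\infty.
\end{equation}

Fix $T$ and let $m=(N_0+4)/\eps$. For $\Sigma=\Sigma(\tau,t)\subset\Omega_T$, let $\bar v$ be the mean of $v$ over $\Sigma$, and put
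\[
 g(\tau,t)=\int_\Sigma q(v)\,dS,\qquad b(t)=T^\eps\|\one_\Omega w(\cdot,t)\|_{L^m}.
\]
By \eqref{wstr} and H\"older's inequality in time, $\|b\|_{L^2([T,2T])}^2\lessapprox\delta$. The Poincar\'e--Sobolev inequality gives $\|v-\bar v\|_{L^m(\mathbb S^2)}\lesssim_mg^{1/2}$. So by Chebyshev's inequality, the bounds
\begin{equation}\label{pointwise}
 |w|\le b(t),\qquad|v-\bar v|\le T^\eps g^{1/2}
\end{equation}
hold on $\Omega_T$ outside a set of measure $O(T^{4-\eps m})$.

Let $Z_T\subset\Omega_T$ be the union of this set and the sets $Z$ of the covering shells. Then $|Z_T|\lesssim T^{-N_0}$. By H\"older's inequality, \eqref{local} and \eqref{wstr},
\begin{equation}\label{negl}
 \left\|\one_{Z_T}(|u|+|w|)^p\right\|_{L^1L^2}\le(T|Z_T|)^{\frac{5-p}{10}}\left\|\one_{\Omega_T}(|u|+|w|)\right\|_{L^5L^{10}}^p\lesssim T^{-8}.
\end{equation}
Hardy's inequality gives $\|\Lp v(\cdot,t)\|_{L^2}\lesssim1$. So the sets $Z_T$ contribute $O(1)$ to \eqref{Bineq}.

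Now let $\Sigma'=(\Sigma\setminus Z_T)\cap\{f\ne0\}$, and let $h$ and $B$ belong to a shell containing $\Sigma$. Recall that $|v|\simeq|u|$ on $\Sigma'$. We divide $\int_{\Sigma'}|v|^{2p-2}dS$ into three parts.
\begin{itemize}
\item The part where $|u|\le h$ is $O(h^{p-3}g)$.
\item The part where $|v|\le2|\bar v|$ is at most
\[
 C|\bar v|^{p+1}\int_\Sigma|u|^{2\beta}dS\lesssim g\left(\frac1{|\Sigma|}\int_\Sigma u^2dS\right)^\beta\lesssim(\nu/T)^\beta g,
\]
by Jensen's inequality and Lemma \ref{apriori}(b).
\item On the rest, $|u|>h$ and $|v|\le2|v-\bar v|\le2T^\eps g^{1/2}$. This part is at most
\[
 CT^{2\eps}g\int_{\Sigma\setminus Z}|u|^{2p-4}\one_{|u|>h}\,dS.
\]
\end{itemize}
Define $B_T=B+(\nu/T)^\beta$, shell by shell. Note that $\lambda(\nu/T)^\beta\le Y$. Proposition \ref{shell}(b) and \eqref{small} then give
\[
 \int_{\Sigma'}|v|^{2p-2}dS\lessapprox B_T(\tau)\,g(\tau,t),\qquad\delta\int_{-\Lambda}^DB_T\,d\tau\lessapprox T^{-\eta}.
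\]

By the definition of $\mathcal B$, both $\int g(\tau,t)\,d\tau$ and $\int_{C(\tau)\cap\Omega_T}|\Lp v|^2dx$ are $O(\mathcal B/T)$. Using \eqref{fbound}, \eqref{pointwise} and the Cauchy--Schwarz inequality, we get
\begin{align*}
 T\iint_{\Omega_T\setminus Z_T}|f||\Lp v|&\lessapprox T\iint b(t)\,g^{1/2}\,B_T(\tau)^{1/2}\|\Lp v\|_{L^2(\Sigma)}\,d\tau dt\\
 &\le T\left(\iint b^2g\,d\tau dt\right)^{1/2}\left(\iint_{\Omega_T}B_T|\Lp v|^2dxdt\right)^{1/2}\\
 &\lesssim\|b\|_{L^2}\|B_T\|_{L^1}^{1/2}\,\mathcal B\lessapprox T^{-\eta/2}\mathcal B.
\end{align*}
So \eqref{Bineq} becomes $\mathcal B\lesssim R^{1-\kappa}+R^{-\eta/4}\mathcal B$. For large $R$ we conclude that
\begin{equation}\label{Bfinal}
 \mathcal B\lesssim R^{1-\kappa}.
\end{equation}

\emph{Step 4: closing the continuity argument.} We have $|w|\le|u|+|v|$. By Lemma \ref{apriori}(a) and \eqref{Bfinal}, the integral of $|w|^{p+1}$ over each time slice of $\Omega_T$ is $O(\nu)$. With \eqref{wenergy} and \eqref{pointwise} this gives
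\[
 \iint_{\Omega_T}|w|^{p+1}\lesssim(\Lambda+D)\delta,\qquad\iint_{\Omega_T\setminus Z_T}|w|^{p+3}\lesssim\nu\|b\|_{L^2}^2\lessapprox\nu\delta.
\]
By H\"older's inequality and \eqref{small}, $\iint_{\Omega_T\setminus Z_T}|w|^{2p-2}\lessapprox T^{-\eta}$. Hence, by \eqref{pointwise} and \eqref{negl},
\[
 \mathcal N(t_1)\lesssim\sum_T\left[\|b\|_{L^2}\Big(\iint_{\Omega_T\setminus Z_T}|w|^{2p-2}\Big)^{1/2}+T^{-8}\right]\lesssim R^{-\eta/4}\delta^{1/2}.
\]
For large $R$ this improves \eqref{boot} to $\mathcal N(t_1)\le\delta^{1/2}/2$. Since $\mathcal N$ is continuous and $\mathcal N(R)=0$, the bound \eqref{boot} holds on the whole lifespan. By \eqref{wenergy}, $w$ is then forward global. So \eqref{wenergy} and \eqref{Bfinal} hold for every $t_1$.

\emph{Step 5: the interior energy.} By Lemma \ref{apriori}(d),
\[
 D\,\Phi(D)\le\iint_{0<\tau<D}\left(|\Lp u|^2+q(u)\right)dxdt,
\]
and the part $t<R$ is $O(R^{1-\kappa})$. For $t\ge R$, the term $|\Lp u|^2$ contributes $O(DR^{-\kappa})$ by Lemma \ref{apriori}(a). The term $q(u)\lesssim q(v)+q(w)$ contributes $O(R^{1-\kappa}+D\delta)$ by \eqref{Bfinal} and \eqref{wenergy}. Thus $\Phi(R^d)\le\Phi(D)\lesssim R^{1-\kappa}/D+\delta$.
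\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{sec:proof1}

\paragraph{Reductions} By time reversal it suffices to treat $t\ge0$. Both $\kappa_*$ and $\kappa_c$ are smaller than $1-\beta$, so we may assume that $\kappa\le1-\beta$. Cutting off and mollifying, with \eqref{trace0} controlling the cut-off error, we can approximate the data in the energy norm by $C_c^\infty$ data with $E_\kappa\lesssim\mathcal K$. Our constants are uniform along this approximation. By continuous dependence we may therefore assume that $u$ is regular.

\paragraph{A first decay rate} We have $\beta\gamma\le1$ exactly when $\beta\le2/3$. So \eqref{kappastar} can be written as
\[
 \kappa_*=\frac{1-\beta}{1+\min\{\sqrt{\beta/\gamma},\,1/\gamma\}}.
\]
Put $\sigma_0=1-\beta-\kappa\ge0$. The assumption $\kappa>\kappa_*$ says precisely that
\begin{equation}\label{equiv}
 \gamma\sigma_0<\kappa,\qquad\gamma\sigma_0^2<\beta\kappa^2.
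\end{equation}
Choose $l$ slightly larger than $\gamma\sigma_0/\kappa$. Then $0<l\le1$, $l\sigma_0<\kappa\beta$ and $\gamma\sigma_0<\kappa l$.

For $d=1-\kappa$ we have $\sigma=\sigma_0$, so \eqref{cond} holds with $\alpha=0$. It still holds for a slightly larger $d$. For that $d$ both exponents in Proposition \ref{key} are negative. This proves the first assertion.

\paragraph{The rate for $\kappa>\kappa_c$} Take $l=1$. The first condition in \eqref{cond} is then equivalent to $\kappa>\kappa_c$. For $d\in[1-\kappa,1]$ put $\alpha(d)=1-(1-\kappa)/d\in[0,\kappa]$. With $\alpha=\alpha(d)$, the second condition reads
\[
 \Psi(d):=\sigma+(\gamma-1)\max\{\sigma-d+1-\kappa,\,0\}-\kappa<0.
\]
The function $\Psi$ is convex. We have $\Psi(1-\kappa)=\gamma\sigma_0-\kappa<0$ by \eqref{equiv}, and $\Psi(1)=1-\beta-\kappa(1+\beta)<0$. So $\Psi\le-c<0$ on the whole interval.

Hence there is $c'>0$ such that \eqref{cond} holds with $\alpha=\alpha(d_0)$ whenever $1-\kappa\le d_0\le d\le\min\{d_0+c',1\}$. For such $d_0$ and $d$, Proposition \ref{key} shows that $(H_{\alpha(d_0)})$ implies $\Phi(R^d)\lesssim R^{1-\kappa-d}$, which is $(H_{\alpha(d)})$. Starting from $(H_0)$, we reach $(H_\kappa)$ in finitely many steps.\qed

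\section{Application to Scattering Theory}

We prove Theorem \ref{main2} for $t\to+\infty$; the other direction follows by time reversal. As before we may assume that $\kappa\le1-\beta$.

\subsection{Proof of Theorem \ref{main2}(a)}

Let $u^+$ be the free wave of Theorem \ref{exterior}. For every $\lambda>0$,
\[
 \limsup_{t\to+\infty}\|\nabla_{x,t}(u-u^+)(\cdot,t)\|_{L^2}^2\lesssim\Phi(\lambda)+\sup_{t\ge0}\int_{|x|<t-\lambda}|\nabla_{x,t}u^+|^2dx.
\]
Let $\lambda\to\infty$. The first term tends to $0$ by Theorem \ref{main1}. So does the second, by the strong Huygens principle and the density of compactly supported data.\qed

\subsection{Proof of Theorem \ref{main2}(b)}

\paragraph{The space-time norm} By the approximation in Subsection \ref{sec:proof1} and Fatou's lemma, it suffices to bound the norm for regular solutions. Theorem \ref{main1} gives $(H_\kappa)$, so every shell has $\mu\le\lambda^{-\kappa}$. By Proposition \ref{shell}(a),
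\[
 \iint_{T\le t\le2T,\ |\tau|\le T/20}|u|^{2p-2}dxdt\lessapprox T^{1-\beta-\kappa(1+\beta)}.
\]
The exponent is negative because $\kappa>\kappa_c$. For small $\eps$ we can therefore sum over large dyadic $T$.

Next consider the set $\{t\ge0,\ |\tau|\ge t/40,\ \rho\le t+r\le2\rho\}$ for large dyadic $\rho$. Cover it by $O(1)$ cubes $Q\subset\{t\ge0\}$ of side $c\rho$, with $|\tau|\gtrsim\rho$ on $Q^*$. By $(H_\kappa)$, Lemma \ref{apriori}(b),(c) and Lemma \ref{localize}, we have $E(u_Q)\lesssim\rho^{-\kappa}$. Then \eqref{local} gives $\|u\|_{L^8(Q)}\lesssim\rho^{-\kappa/2}$, and H\"older's inequality gives
\[
 \iint_Q|u|^{2p-2}dxdt\lesssim\rho^{5-p-\kappa(p-1)}.
\]
This is summable as well. The remaining part of $\{t\ge0\}$ is bounded, and \eqref{local} applies there. Hence $\|u\|_{L^{2(p-1)}(\Rm^3\times\Rm^+)}\lesssim1$.

\paragraph{Scattering in the intermediate spaces} Let $m=\frac{3(p-1)}{p+1}<2$. Since $\kappa>\kappa_c$, we have $\frac{\kappa m}{2-m}>3$. So H\"older's inequality gives $\nabla u_0,u_1\in L^m$. By the Sobolev embedding, $(u_0,u_1)\in\dot H^{s_p}\times\dot H^{s_p-1}$.

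The solution of Proposition \ref{critical} coincides with $u$ on its lifespan. Indeed, their difference $z\in L^4_{\mathrm{loc}}$ has zero data and solves $\Box z=Wz$, with $W\in L^2_{x,t}$ on compact time intervals. It vanishes by the Strichartz estimate $\|z\|_{L^4}\lesssim\|\Box z\|_{L^{4/3}}$ of \cite{GV}, applied in backward light cones.

Thus $u$ scatters in $\dot H^{s_p}\times\dot H^{s_p-1}$, and by part (a) also in $\dot H^1\times L^2$. Let $\mathbf S_L(t)$ be the free propagator. Both scattering states are the distributional limit of $\mathbf S_L(-t)(u,u_t)(\cdot,t)$, so they agree. Interpolation gives \eqref{scat} for all $s\in[s_p,1]$.\qed

\end{document}
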